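# Estimating adaptively chosen means

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample is often used to answer questions that were chosen after seeing its earlier answers. We determine what this costs when the sample is large. For $k$ linear functionals of a normal mean, chosen in $r$ rounds, the minimax average squared error is asymptotically $r(1-k^{-1/r})$ times its nonadaptive value, uniformly in $r$. Thus data splitting is asymptotically minimax when $r=o(\log k)$, and unrestricted adaptivity costs a factor $\log k+O(\log\log k)$. The same order holds for bounded queries about an arbitrary distribution. We also show that simultaneous accuracy $\alpha$ requires at least a constant multiple of $\min(r,\log k)(\log k)/\alpha^2$ observations, so the nonadaptive rate is unattainable. The upper bound comes from a martingale evaluation of the average loss, and the lower bounds from an information inequality for successive estimates.

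## 1. Introduction

One sample is commonly made to answer many questions. An epidemiologist returns to a cohort with hypotheses suggested by the last analysis. A bank revises its default model after each test on the same loan records. A machine learning benchmark is consulted by every new entrant. Later questions then depend on the data through earlier answers, and the usual standard errors no longer apply. The classical remedy is data splitting [Cox (1975)], which spends a fresh part of the sample on each round of questions.

To fix ideas, suppose that an analyst asks for $k$ expectations in $r$ rounds, choosing each round in the light of earlier answers. With one round, $n$ observations give mean squared error of order $1/n$, and order $(\log k)/\alpha^2$ observations make all the answers accurate to within $\alpha$. Data splitting multiplies both quantities by $r$. Dwork et al. (2015) showed that perturbing the answers does better when $r$ is large. Bassily et al. (2016) reduced the sample size to $\sqrt k/\alpha^2$, up to logarithmic factors, and Russo and Zou (2016) obtained mean squared error of order $\sqrt k/n$ in a normal model. Matching lower bounds are known for restricted classes of procedures [Wang, Lei and Fienberg (2016), Nissim et al. (2018)].

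For unrestricted procedures, the fingerprinting method of Hardt and Ullman (2014) and Steinke and Ullman (2015) shows that order $\sqrt k/\alpha$ observations are needed. Lyu and Talwar (2025) obtained a lower bound of order $\sqrt r\,(\log k)/\{\alpha^2\log(1/\alpha)\}$ for $O(r)$ rounds of sufficiently many queries. Neither bound exceeds the nonadaptive requirement when $k$ is fixed and $\alpha\to0$. Hardt (2017) drew attention to this regime of few queries and many observations, in which the nonadaptive rate had been neither attained nor ruled out. Whether $\sqrt k/\alpha+1/\alpha^2$ observations suffice up to logarithmic factors is the subject of recent work by Gribelyuk et al. (2026). For large samples, however, the factor multiplying $1/\alpha^2$ is the entire cost of adaptivity. A bound of that form does not say how large the cost is, or even whether it is bounded.

In this paper we determine the cost for average squared error. In the normal model it is asymptotically
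$$\rho(r,k)=r(1-k^{-1/r}).\tag{1.1}$$
Our formulation parallels the approach of Lai, Gross and Shen (2011) to probability forecasts. They judge a sequence of forecasts by its average loss against the true, unobserved means. They leave the generation of the forecasts unmodeled, using only that each is fixed before the next outcome, so that terms linear in the new noise are martingale differences. With a reused sample there is apparently no new noise. We create it by releasing the information in the sample a little at a time, in amounts that depend on the direction, and we show that the supply lasts for all $k$ queries.

Section 2 formulates the problem. Sections 3.1 and 3.2 construct the procedure and bound its risk (Theorem 1). Section 3.3 proves an information inequality for arbitrary procedures (Theorem 2), and Section 3.4 combines the two to obtain (1.1) (Theorem 3). Section 3.5 treats bounded queries about an unknown distribution. Theorem 4 determines their minimax risk to within a factor $\pi/2$. Theorem 5 gives the lower bound for simultaneous accuracy, which data splitting attains up to a constant when $r\le\log k$. These two theorems are proved in Section 4. Section 5 relates the results to earlier work on data splitting, and Section 6 discusses what remains open.

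## 2. Adaptive queries and their loss functions

In the *normal model*, a procedure observes $X\sim N(\theta,I_d)$ with $\theta\in\mathbb R^d$ unknown. An analyst submits queries $v_1,\dots,v_k\in\mathbb R^d$ with $|v_t|\le1$, in $r$ successive and possibly empty batches. Each batch is a function of the earlier answers and of the analyst's private randomness. After receiving a batch, the procedure returns an answer $a_t$ to each query in it, using $X$, the queries so far and its own randomness. All rules are assumed measurable. The average loss and the minimax risk are
$$L_k=k^{-1}\sum_{t=1}^k(a_t-v_t^\top\theta)^2,\qquad R(r,k)=\sup_d\ \inf_{\text{procedure}}\ \sup_{\theta,\ \text{analyst}}EL_k.\tag{2.1}$$
As is standard in this subject, the supremum is over pairs, so the analyst may depend on $\theta$. The case $r=k$ is that of unrestricted adaptivity. For $n$ observations from $N(\theta,\sigma^2I_d)$, sufficiency and rescaling give the minimax risk $\sigma^2R(r,k)/n$.

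In the *distribution-free model*, the procedure has $n$ independent observations from an unknown distribution $P$ on an arbitrary space. The queries are functions $q_t$ with values in $[0,1]$, and the targets are $p_t=\int q_t\,dP$. We now put $L_k=k^{-1}\sum_t(a_t-p_t)^2$ and denote the minimax risk by $R_n(r,k)$. When the $q_t$ are indicators of events, this is the average squared error of probability forecasts studied by Lai, Gross and Shen (2011).

We shall use a matrix form of a standard identity that also lies behind their adjusted Brier score. Let the vector $e$ and the symmetric matrix $M$ be measurable with respect to a $\sigma$-field $\mathcal F$. If $\nu$ has conditional mean $0$ and conditional covariance $\Gamma$, then
$$E\{(e+\nu)^\top M(e+\nu)\mid\mathcal F\}=e^\top Me+\operatorname{tr}(M\Gamma).\tag{2.2}$$
This holds however $M$ was chosen, and in particular when it was chosen with knowledge of $e$.

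Logarithms are natural, and $A\preceq B$ means that $B-A$ is positive semidefinite. The function $\rho(r,x)$ is increasing and concave in $\log x$ and vanishes at $x=1$. Hence
$$\rho(r,x)\le\rho(r,y)\le\rho(r,x)\frac{\log y}{\log x}\qquad(1<x\le y).\tag{2.3}$$
Moreover, $\rho(r,k)$ lies between $(1-e^{-1})\min(r,\log k)$ and $\min(r,\log k)$.

## 3. The minimax risk of adaptive estimation

### 3.1. Dividing a normal observation

Suppose that $Y\sim N(B\theta,B)$ conditionally on $\mathcal F$, where $B\succ0$ and $0\preceq\Lambda\preceq B$ are known $\mathcal F$-measurable matrices. Let $\zeta$ be an independent standard normal vector, and put
$$U=\Lambda B^{-1}Y+(\Lambda-\Lambda B^{-1}\Lambda)^{1/2}\zeta.\tag{3.1}$$
Conditionally on $\mathcal F$, we have $\operatorname{Cov}(U)=\operatorname{Cov}(U,Y)=\Lambda$. Therefore $U$ and $Y-U$ are conditionally independent, with distributions $N(\Lambda\theta,\Lambda)$ and $N((B-\Lambda)\theta,B-\Lambda)$. This is the randomized splitting of Rasines and Young (2023) and Leiner et al. (2025).

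Start with $Y=X$ and $B=I$, and apply (3.1) repeatedly to the remainder. By induction we obtain $U_0,U_1,\dots$ with
$$U_j\mid\mathcal F_{j-1}\sim N(\Lambda_j\theta,\Lambda_j),\tag{3.2}$$
where $\mathcal F_{j-1}$ is generated by $U_0,\dots,U_{j-1}$ and the analyst's randomness. Each $\Lambda_j\succeq0$ may be any known $\mathcal F_{j-1}$-measurable matrix, provided that the partial sums of the $\Lambda_j$ stay strictly below $I$ until the last step and do not exceed $I$ at that step. Using $r$ pieces with $\Lambda_j=I/r$, one for each round, is data splitting. It gives $R(r,k)\le r$.

### 3.2. A recursive estimate

The amount of information to be spent in a round is determined by the following matrix equation.

**Lemma 1.** *Let $M\succ0$ and $W\succeq0$. There is a symmetric matrix $S\succeq I$ such that*
$$SMS=W+M^+,\qquad\text{where }M^+=\exp(\log M+\log S).\tag{3.3}$$
*Every such $S$ satisfies*
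$$\operatorname{tr}M^+-\operatorname{tr}M\le\operatorname{tr}\{M(S^2-S)\}\le\operatorname{tr}W.\tag{3.4}$$

*Proof.* For $I\preceq S\preceq cI$, let $A=W+\exp(\log M+\log S)$ and
$$F=F(S)=M^{-1/2}(M^{1/2}AM^{1/2})^{1/2}M^{-1/2}.$$
Then $F\succ0$ is continuous in $S$, and $FMF=A$. By Brouwer's theorem, (3.3) has a solution if $I\preceq F\preceq cI$ for all such $S$. The upper bound holds for large $c$, since
$$\lambda_{\min}(M)\|F\|^2\le\|A\|\le\|W\|+c\|M\|.$$

For the lower bound, operator monotonicity of the logarithm gives $\log(FMF)\succeq\log M$. That this implies $F\succeq I$ goes back to Ando (1987); here is a direct proof. Let $s$ be the least eigenvalue of $F$, let $z$ be a corresponding unit eigenvector, and put $Q=F/s$. Since $Q\succeq I$ and $Qz=z$, for every $u>0$,
$$z^\top(QMQ+uI)^{-1}z=z^\top(M+uQ^{-2})^{-1}z\ge z^\top(M+uI)^{-1}z.$$
The formula $\log x=\int_0^\infty\{(1+u)^{-1}-(x+u)^{-1}\}\,du$ now gives
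$$z^\top(\log M)z\ge z^\top\log(QMQ)z=z^\top\log(FMF)z-2\log s.$$
Hence $s\ge1$.

The Golden–Thompson inequality states that $\operatorname{tr}e^{C+D}\le\operatorname{tr}(e^Ce^D)$ for symmetric $C$ and $D$ [Bhatia (1997), Chapter IX]. It gives $\operatorname{tr}M^+\le\operatorname{tr}(MS)$. Taking traces in (3.3) then yields the second inequality in (3.4). The first follows from $S-I\preceq S^2-S$. $\square$

The solution sets of (3.3) are compact, are locally bounded in $(M,W)$, and have a closed graph. We can therefore fix a Borel choice of $S$, such as the lexicographically smallest.

Suppose first that $d=k$. Fix $\varepsilon>0$ and $\tau>1+\rho(r,1+k/\varepsilon)$. Let $W_j=\sum v_tv_t^\top$, the sum being over batch $j$. Starting from $M_0=\varepsilon I$, apply Lemma 1 to $(M_{j-1},W_j)$ and call the resulting matrices $S_j$ and $M_j$. The procedure takes
$$\Lambda_0=I/\tau,\qquad\Lambda_j=(I-S_j^{-1})/\tau$$
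in (3.2) and computes
$$\hat\theta_0=\tau U_0,\qquad\hat\theta_j=S_j^{-1}\hat\theta_{j-1}+\tau U_j.\tag{3.5}$$
It answers each query in batch $j$ by $a_t=v_t^\top\hat\theta_j$.

The source of the logarithm can be seen when the same unit vector is asked in every round. In that direction $M_j\approx j$ and $\Lambda_j\approx1/(\tau j)$, so the information spent forms a harmonic series. We handle general queries with the trace of a matrix exponential, a device familiar from Ahlswede and Winter (2002) and Tsuda, Rätsch and Warmuth (2005).

We first check that the information is never exhausted. By (3.3),
$$\log(M_r/\varepsilon)=\sum_{j=1}^r\log S_j\succeq0.$$
Thus $M_r-\varepsilon I\succeq0$, and by (3.4) its trace is at most $\sum_j\operatorname{tr}W_j\le k$. It follows that $\sum_j\log S_j\preceq rx_0I$, where $x_0=r^{-1}\log(1+k/\varepsilon)$. Apply the tangent inequality
$$1-e^{-x}\le1-e^{-x_0}+e^{-x_0}(x-x_0)$$
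to the eigenvalues of each $\log S_j$, and sum over $j$. This gives
$$\sum_{j=1}^r(I-S_j^{-1})\preceq r(1-e^{-x_0})I=\rho(r,1+k/\varepsilon)I.\tag{3.6}$$
Hence $\sum_{j=0}^r\Lambda_j\prec I$ for every possible sequence of batches, and the procedure is well defined.

Next we evaluate the loss. The matrices $W_j$, $S_j$ and $M_j$ are $\mathcal F_{j-1}$-measurable. By (3.2) and (3.5), the error $e_j=\hat\theta_j-\theta$ satisfies
$$e_j=S_j^{-1}e_{j-1}+\nu_j,\qquad\nu_j\mid\mathcal F_{j-1}\sim N\bigl(0,\tau(I-S_j^{-1})\bigr).$$
Since $W_j+M_j=S_jM_{j-1}S_j$, it follows from (2.2) and (3.4) that
$$\begin{aligned}E\{e_j^\top(W_j+M_j)e_j\mid\mathcal F_{j-1}\}&=e_{j-1}^\top M_{j-1}e_{j-1}+\tau\operatorname{tr}\{M_{j-1}(S_j^2-S_j)\}\\&\le e_{j-1}^\top M_{j-1}e_{j-1}+\tau\operatorname{tr}W_j.\end{aligned}\tag{3.7}$$
All terms are integrable because $W_j$, $M_j$ and $S_j^{-1}$ are bounded. Also $kL_k=\sum_je_j^\top W_je_j$ and $Ee_0^\top M_0e_0=\varepsilon\tau k$. Taking expectations in (3.7) and summing gives
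$$EL_k\le(1+\varepsilon)\tau.\tag{3.8}$$

It remains to remove the assumption $d=k$. Induction in (3.1) and (3.5) shows that $\hat\theta_j=X+\eta_j$, where $\eta_j$ is a function of the first $j$ batches and the procedure's own randomness. If $d<k$, append simulated coordinates of mean $0$.

If $d>k$, use Gram–Schmidt orthogonalization to choose orthonormal vectors $u_1,\dots,u_k$, with $u_t$ a function of $v_1,\dots,v_t$ and $v_t\in\operatorname{span}(u_1,\dots,u_t)$. Let $\tilde v_t\in\mathbb R^k$ be the coordinate vector of $v_t$ in this basis. Compute $\eta_j$ from the $\tilde v_t$, and answer
$$a_t=v_t^\top X+\tilde v_t^\top\eta_j.\tag{3.9}$$
Put $G_t=u_t^\top(X-\theta)$. Given $G_1,\dots,G_{t-1}$ and the randomness of both parties, $u_t$ is determined, and $X-\theta$ is still standard normal on the orthogonal complement of $u_1,\dots,u_{t-1}$. Hence $G\sim N(0,I_k)$, independently of that randomness. The error in (3.9) is $\tilde v_t^\top(G+\eta_j)$. For fixed $\theta$, each batch of the $\tilde v_t$ is a function of the earlier errors and the analyst's randomness. This is the $k$-dimensional problem with observation $G$ and mean $0$, so (3.8) holds again. Letting $\tau$ decrease to its lower limit, we obtain our first result.

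**Theorem 1.** *For all $r$, $k$ and $\varepsilon>0$,*
$$R(r,k)\le(1+\varepsilon)\{1+\rho(r,1+k/\varepsilon)\}.$$

### 3.3. An information inequality for successive estimates

For the lower bound, the analyst confines each round to a random affine subspace that contains both $\theta$ and the last estimate. All of the last error is then concentrated in the directions about to be queried.

Fix integers $d=d_1>\dots>d_r\ge3$, and put $d_{r+1}=2$ and $m_j=d_j-d_{j+1}$. Let $\theta\sim N(0,\omega^2I_d)$, $X\mid\theta\sim N(\theta,I_d)$ and $H_1=\mathbb R^d$. At stage $j$, an estimate $\hat\theta_j\in H_j$ is chosen as an arbitrary function of $X$, of $H_1,\dots,H_j$ and of independent auxiliary randomness. For $j<r$, the set $H_{j+1}$ is then drawn uniformly from the $d_{j+1}$-dimensional affine subspaces of $H_j$ that contain $\theta$ and $\hat\theta_j$.

**Theorem 2.** *For every choice of the estimates,*
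$$\sum_{j=1}^rm_j\,E|\hat\theta_j-\theta|^{-2}\le\frac{d_r}{d_r-2}\,(1+\omega^{-2}).\tag{3.10}$$

*Proof.* Suppose that $e\in\mathbb R^p$ has density $g$, and that $V$ is uniform among the $p'$-dimensional linear subspaces containing $e$. Then, given $V$, the vector $e$ has density on $V$ proportional to $g(e)|e|^{p-p'}$. This is a case of the Blaschke–Petkantschin formula [Schneider and Weil (2008), Section 7.2].

To verify it, write $e=tu$ with $|u|=1$. Drawing a uniform unit vector $u$ and then a uniform $V\ni u$ is equivalent, by rotation invariance, to drawing a uniform $V$ and then a uniform unit vector in it. The joint law of $(V,u,t)$ is therefore proportional to $g(tu)t^{p-1}\,dt\,du\,dV$. Lebesgue measure on $V$ is proportional to $t^{p'-1}\,dt\,du$, which gives the claim.

Let $\lambda=1+\omega^{-2}$. Apply this fact at each stage, with the origin at $\hat\theta_j$. By induction, $\theta$ has a conditional density on $H_j$, so that $\theta\ne\hat\theta_j$ almost surely. Given $X$, the auxiliary randomness and $H_1,\dots,H_r$, its density on $H_r$ is proportional to $e^{\psi}$, where
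$$\psi(\theta)=-\frac\lambda2\,|\theta-X/\lambda|^2+\sum_{j<r}m_j\log|\theta-\hat\theta_j|.\tag{3.11}$$
All the $\hat\theta_j$ are fixed under this conditioning. Write $E_*$ for the conditional expectation, and take gradients and Laplacians within $H_r$. For any $a\in\mathbb R^d$, with $\Pi$ the projection on the direction space of $H_r$,
$$\Delta\log|\theta-a|=\frac{d_r}{|\theta-a|^2}-\frac{2|\Pi(\theta-a)|^2}{|\theta-a|^4}\ge\frac{d_r-2}{|\theta-a|^2}.\tag{3.12}$$

Let $\chi(\theta)=m_r\log|\theta-\hat\theta_r|$. Since $\hat\theta_r\in H_r$ and $m_r=d_r-2$, we have $|\nabla\chi|^2=\Delta\chi$. Integration by parts gives
$$E_*|\nabla\psi|^2=-E_*\Delta\psi,\qquad E_*(\nabla\psi^\top\nabla\chi)=-E_*\Delta\chi.$$
To justify this, note that the density is bounded and has Gaussian decay. At distance $\delta$ from one of the finitely many singular points, the gradients are $O(\delta^{-1})$ and the Laplacians are $O(\delta^{-2})$. Since $d_r\ge3$, the integrals converge and the boundary terms, which are $O(\delta^{d_r-2})$, vanish. Therefore, by (3.12),
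$$0\le E_*|\nabla\psi+\nabla\chi|^2=-E_*\Delta(\psi+\chi)\le\lambda d_r-(d_r-2)\sum_{j=1}^rm_jE_*|\theta-\hat\theta_j|^{-2}.$$
Taking expectations proves (3.10). $\square$

For $r=1$, this is Hardy's inequality used in the manner of the van Trees inequality [Gill and Levit (1995)]. The new feature is the sum in (3.11). Each accurate early estimate flattens the posterior distribution in the directions that the analyst goes on to choose.

### 3.4. The minimax risk in the normal model

**Theorem 3.** *As $k\to\infty$, uniformly in $1\le r\le k$,*
$$R(r,k)=\{1+o(1)\}\,r(1-k^{-1/r}).$$
*Moreover, $R(k,k)=\log k+O(\log\log k)$.*

*Proof.* Put $\ell=\log k$. If $r\le\ell^{1/2}$, then $R(r,k)\le r\sim\rho(r,k)$. If $r>\ell^{1/2}$, then $\rho(r,k)\to\infty$, and the upper bound follows from (2.3) and Theorem 1 with $\varepsilon=1/\ell$. The same choice gives $R(k,k)\le\ell+\log\ell+O(1)$.

For the lower bound we may assume that $r\le\lceil\ell^2\rceil$. Indeed, $R(r,k)$ is nondecreasing in $r$, and
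$$\ell-\tfrac12\le\rho(\lceil\ell^2\rceil,k)\le\rho(r,k)\le\ell\qquad(r\ge\lceil\ell^2\rceil).$$
Let
$$K=k/\ell^6,\qquad d_j=\lceil\ell^3K^{(r+1-j)/r}\rceil,\qquad N_j=\lfloor k/(rd_j)\rfloor\qquad(1\le j\le r).$$
For large $k$ we have $d_j\ge\ell^3$, $k/(rd_j)\ge\ell/2$ and $d_{j+1}\le K^{-1/r}d_j+1$. Also $1-K^{-1/r}\ge1/(4\ell)$. Consequently the $d_j$ are strictly decreasing, and
$$N_jm_j\ge\{1-O(1/\ell)\}\,\frac kr\,(1-K^{-1/r}).\tag{3.13}$$

Given any procedure, draw $\theta$ as in Section 3.3. In round $j$, the analyst takes an orthonormal basis of the direction space of $H_j$, chosen as a function of $H_j$, and asks each basis vector $N_j$ times. Unused queries are set equal to $0$. Let $\hat\theta_j$ be the point of $H_j$ whose inner product with each basis vector is the average of the $N_j$ answers to it. The analyst can compute $\hat\theta_j$ and draw $H_{j+1}$, and Theorem 2 applies.

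By convexity, $\sum_jN_j|\hat\theta_j-\theta|^2\le kL_k$. The Cauchy–Schwarz inequality therefore gives
$$\sum_j(N_jm_j)^{1/2}\le(kL_k)^{1/2}\Bigl(\sum_jm_j|\hat\theta_j-\theta|^{-2}\Bigr)^{1/2}.$$
Integrate over any event $A$ and apply the Cauchy–Schwarz inequality again. By (3.10), (3.13) and (2.3),
$$E(L_k1_A)\ge\Bigl\{1-O\Bigl(\frac{\log\ell}{\ell}\Bigr)\Bigr\}\frac{\Pr(A)^2}{1+\omega^{-2}}\,\rho(r,k).\tag{3.14}$$
Take $A$ to be the whole space and let $\omega\to\infty$. Since the maximum risk is at least the average risk under the prior, both lower bounds follow. $\square$

### 3.5. Unknown distributions and simultaneous accuracy

The rule (3.9) adds correlated noise to the naive answers, and needs only the inner products of the queries. In the distribution-free model these are covariances, which can be estimated from a negligible part of the sample.

**Theorem 4.** *As $k\to\infty$, uniformly in $1\le r\le k$ and $n\ge k^{11}$,*
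$$\frac{1}{2\pi}-o(1)\le\frac{nR_n(r,k)}{r(1-k^{-1/r})}\le\frac14+o(1).$$

Call a procedure *$\alpha$-accurate* if $\Pr(\max_t|a_t-p_t|\le\alpha)\ge1/2$ for every distribution and every analyst. Because (3.10) bounds negative moments of the errors, it also constrains procedures that may fail badly half of the time.

**Theorem 5.** *There are absolute constants $c>0$ and $k_0$ with the following property. If $k\ge k_0$ and $0<\alpha\le1/20$, every $\alpha$-accurate procedure for $k$ queries in $r$ rounds has*
$$n\ge c\,\min(r,\log k)\,\frac{\log k}{\alpha^2}.\tag{3.15}$$
*This holds even if $P$ is known to be normal with identity covariance, in dimension at most $k$, and all queries are indicators of half-spaces.*

By Hoeffding's inequality, data splitting is $\alpha$-accurate with $n=r\lceil\log(4k)/(2\alpha^2)\rceil$. Thus the optimal sample size has exact order $r(\log k)/\alpha^2$ whenever $r\le\log k$. Under unrestricted adaptivity, at least a constant multiple of $(\log k)^2/\alpha^2$ observations are needed.

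## 4. Proofs of Theorems 4 and 5

For both lower bounds we take observations $Z_1,\dots,Z_n$ from $N(n^{-1/2}\theta,I_d)$. Then $X=n^{1/2}\bar Z\sim N(\theta,I_d)$. The residuals $Z_i-\bar Z$ are independent of $(\theta,X)$, so they count as auxiliary randomness in Theorem 2. For a unit vector $v$, the indicator of $\{z:v^\top z>s\}$ has mean
$$\Phi(n^{-1/2}v^\top\theta-s),\tag{4.1}$$
where $\Phi$ is the standard normal distribution function.

**Proof of Theorem 4.** *Lower bound.* We convert a distribution-free procedure into one for the normal model. For a unit query $v_t$, obtain its answer to the half-space with $s=0$. Project that answer on $[\Phi(-kn^{-1/2}),\Phi(kn^{-1/2})]$ and apply $n^{1/2}\Phi^{-1}$.

On $A=\{|\theta|\le k\}$, this conversion multiplies each squared error by at most $\{2\pi+o(1)\}n$. In the proof of Theorem 3 take $\omega^2=\log k$. Then $E|\theta|^2\le k$ for large $k$, so $\Pr(A)\ge1-1/k$. The lower bound follows from (3.14).

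*The procedure.* Data splitting has risk at most $1/(4\lfloor n/r\rfloor)$, so we may assume that $r>(\log k)^{1/2}$. In Section 3.2 take $\varepsilon=1/\log k$ and $\tau=2+\rho(r,1+k/\varepsilon)$, so that $(1+\varepsilon)\tau\sim\rho(r,k)$. Put
$$g=\lfloor n/k^2\rfloor,\quad N=n-2kg,\quad\delta=kn^{-1/2}\log n,\quad\gamma=1/\log k,\quad\sigma^2=\tfrac14+\delta+2\gamma^2.$$
Reserve $k$ groups of $2g$ observations, and call the others $Z_1,\dots,Z_N$.

On receiving $q_t$, let $\tilde p_t$ be its average over group $t$. For $s\le t$, let $\hat C_{st}=\hat C_{ts}$ be the average of
$$\tfrac12\{q_s(Z)-q_s(Z')\}\{q_t(Z)-q_t(Z')\}$$
over $g$ disjoint pairs $(Z,Z')$ in group $t$. Like the bucket variance estimate of Lai, Gross and Shen (2011), this is conditionally unbiased given the past, here for $C_{st}=\operatorname{Cov}_P(q_s,q_t)$.

Let $\tilde v_t$ be row $t$ of the lower triangular Cholesky factor of $\hat C+2\gamma^2I$. It is available once $q_t$ has been received. Compute $\eta_j$ as in Section 3.2 from the vectors $\tilde v_t/\sigma$. With independent standard normal variables $\xi_t$ and $\xi_{ti}$, put
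$$y_t=N^{-1/2}\sum_{i=1}^N\{q_t(Z_i)+\gamma\xi_{ti}\}+\gamma\xi_t.$$
For $t$ in batch $j$, the answer is the point of $[\tilde p_t-\delta,\tilde p_t+\delta]$ nearest to $N^{-1/2}(y_t+\tilde v_t^\top\eta_j)$. If the factorization fails or $|\tilde v_t|>\sigma$, the procedure answers $\tilde p_t$ from that batch on.

*The preliminary estimates.* Group $t$ is independent of $q_1,\dots,q_t$. By Hoeffding's inequality, the probability that some $\tilde p_t$ or $\hat C_{st}$ misses its target by more than $\delta$ is at most $4k^2e^{-2g\delta^2}=o(1/n)$. For the analysis, replace any estimate that misses by its true value. Since losses are bounded, this changes the risk by $o(1/n)$.

After the replacement, $\|\hat C-C\|\le k\delta<\gamma^2$ for large $k$. Hence $\hat C+\gamma^2I\succ0$ and $|\tilde v_t|\le\sigma$. The final projection cannot increase an error, and
$$nL_k\le4n\delta^2=4k^2\log^2n.\tag{4.2}$$

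*A normal comparison process.* Write
$$D_t=y_t-N^{1/2}p_t=\gamma\xi_t+N^{-1/2}\sum_{i=1}^Nh_{ti},\qquad h_{ti}=q_t(Z_i)-p_t+\gamma\xi_{ti}.$$
Let $w_t$ be row $t$ of the Cholesky factor of $\hat C+\gamma^2I$. Define a comparison process by the same rules, but with $h_{ti}=w_t^\top Z_i^*$, where the $Z_i^*$ are independent $N(0,I_k)$ vectors.

In this process, $D_t$ is the inner product of the standard normal vector $(N^{-1/2}\sum_iZ_i^*,\xi_1,\dots,\xi_k)$ with $(w_t,\gamma\mathbf e_t)$, where $\mathbf e_t$ is the $t$th coordinate vector. The vectors $(w_t,\gamma\mathbf e_t)$ have Gram matrix $\hat C+2\gamma^2I$. After division by $\sigma$, we are therefore running (3.9) in the normal model with mean $0$. Its analyst knows $P$ and holds the reserved groups as private randomness. By (3.8), the comparison process has
$$EL_k\le\sigma^2(1+\varepsilon)\tau/N=\{\tfrac14+o(1)\}\rho(r,k)/n.\tag{4.3}$$

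*Distance between the two processes.* We use Lindeberg's method, replacing the inputs $(Z_i,\xi_{1i},\dots,\xi_{ki})$ by $Z_i^*$ one at a time. Fix $i$, and condition on all the underlying random variables except the $i$th input and $\xi=(\xi_1,\dots,\xi_k)$. Then $q_t$, $w_t$ and the $h_{ti'}$ with $i'\ne i$ are functions of $D_1,\dots,D_{t-1}$. The loss is a function of the path $D=(D_1,\dots,D_k)$.

Let $Q$ be the law of $D$ when the $i$th summand is omitted. We now use $\xi$ to denote the standardized innovations of the path under $Q$. They are functions of $D$, and are independent $N(0,1)$ under $Q$. For a fixed value of the $i$th input, of either kind, let $h=(h_{1i},\dots,h_{ki})$. The density of $D$ with respect to $Q$ is $f(u_0)$, where
$$f(u)=\exp(uh^\top\xi-u^2|h|^2/2),\qquad u_0=\gamma^{-1}N^{-1/2}.$$
We have $f'(0)=h^\top\xi$ and $f''(0)=(h^\top\xi)^2-|h|^2$. Also
$$f'''(u)=(T_u^3-3T_u|h|^2)f(u),\qquad T_u=\sum_th_{ti}(\xi_t-uh_{ti}).$$

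On every path $|h|\le\bar h$, where $\bar h=k^{1/2}+(\sum_t\xi_{ti}^2)^{1/2}$ for the original input and $\bar h=k^{1/2}|Z_i^*|$ for the normal one. Under $f(u)\,dQ$, the variables $\xi_t-uh_{ti}$ are independent $N(0,1)$ and the $h_{ti}$ are predictable. Hence the moment generating function of $T_u$ is at most that of $N(0,\bar h^2)$, and $\int|f'''(u)|\,dQ=O(\bar h^3)$. In both cases $E\bar h^3=O(k^3)$.

For each fixed path, averaging over the input gives $h$ mean $0$. Its covariance is $C+\gamma^2I$ for the original input and $\hat C+\gamma^2I$ for the normal one. By Taylor's formula, the $L^1(Q)$ distance between the two averaged densities is at most
$$\frac{u_0^2}{2}\sum_{s,t}\int|C_{st}-\hat C_{st}|\,\bigl|\xi_s\xi_t-1_{\{s=t\}}\bigr|\,dQ+O(u_0^3k^3)=O(u_0^2k^2\delta+u_0^3k^3).$$
The sum of these bounds over $i$ is $O(k^3n^{-1/2}\log^3n)$. By (4.2), the values of $nEL_k$ in the two processes differ by $O(k^5n^{-1/2}\log^5n)$, which tends to $0$ when $n\ge k^{11}$. Together with (4.3), this completes the proof. $\square$

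**Proof of Theorem 5.** Let $b=\lfloor(\log k)/4\rfloor$, with $k$ so large that $b\ge4$. By using fewer rounds if necessary, assume that $r\le b$. We apply Theorem 2 with $\omega=1$ and $d_j=2^{r-j}b$.

In round $j$, split the direction space of $H_j$ into $d_j/b$ orthogonal subspaces of dimension $b$. In the unit sphere of each, take a $1/2$-net with at most $5^b$ points. These choices are fixed functions of $H_j$. For every net point $v$ and every integer $s$ with $|s|\le d=d_1$, the analyst asks the half-space query (4.1). The total number of queries is at most
$$2^b5^b(2d+1)\le2b\,20^b\le2b\,k^{3/4}\le k$$
for large $k$. Let $\hat\theta_j$ be the point of least norm in $H_j$ at which the values (4.1) are all within $\alpha$ of the answers in round $j$. If there is no such point, use the point of least norm in $H_j$.

Let $A$ be the event that $|\theta|\le d$ and all answers are within $\alpha$ of their targets. Then $\Pr(A)\ge1/2-1/d\ge1/4$. On $A$, fix a net point $v$ of round $j$ and let $s$ be the integer nearest to $n^{-1/2}v^\top\theta$. The argument of $\Phi$ in (4.1) lies in $[-1/2,1/2]$. Replacing $\theta$ by $\hat\theta_j$ changes the value of (4.1) by at most $2\alpha<\Phi(1)-\Phi(1/2)$. Both arguments therefore lie in $[-1,1]$, where $\Phi'>0.24$, and so
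$$|v^\top(\hat\theta_j-\theta)|\le9\alpha n^{1/2}.$$
By the net property, the projection of $\hat\theta_j-\theta$ on each of the $d_j/b$ subspaces has norm at most $18\alpha n^{1/2}$. Hence $|\hat\theta_j-\theta|^2\le324\alpha^2nd_j/b$ on $A$. Since $m_j\ge d_j/2$ and $d_r\ge4$, (3.10) gives
$$\frac14\cdot\frac{rb}{648\,\alpha^2n}\le4.$$
This proves (3.15). $\square$

## 5. Connections to data splitting and selective inference

Theorem 2 also describes how accuracy can be traded between rounds. Fix $r$, and suppose that in the normal model one can guarantee mean squared error at most $R_j$ for every query in round $j$, whatever the dimension and the number of queries. Asking an orthonormal basis in each round gives $E|\hat\theta_j-\theta|^2\le d_jR_j$. Apply Jensen's inequality in (3.10), and let $\omega$, $d_r$ and the ratios $d_j/d_{j+1}$ tend to infinity. We obtain
$$\sum_{j=1}^r1/R_j\le1.\tag{5.1}$$
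Conversely, any positive $R_1,\dots,R_r$ satisfying (5.1) are achieved by giving round $j$ a fraction $1/R_j$ of the information. The attainable guarantees are thus exactly those of data splitting.

Fithian, Sun and Taylor (2014) showed that, for a given selection rule, data splitting can typically be improved by using the information left in the part of the sample used for selection. Inequality (5.1) shows that no improvement in these guarantees is possible uniformly over analysts when the number of queries is unrestricted. Theorem 3 locates the transition. The asymptotic efficiency of data splitting is $(1-e^{-x})$ when $(\log k)/r\to x$. It is fully efficient if $r=o(\log k)$, and its efficiency tends to $0$ if $r/\log k\to\infty$.

Russo and Zou (2016) and Wang, Lei and Fienberg (2016) bound the mean squared error of each answer separately. The largest of these errors is at least their average, so the lower bound of Theorem 3 applies to their criterion for all procedures. For $r=o(\log k)$, the minimax value under that criterion is also asymptotic to $r$.

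## 6. Discussion

The upper and lower bounds describe the same expenditure of information from two sides. By (3.7), the average loss can be held near $\tau$ by spending about $1/\tau$ of the information in a direction each time the accumulated weight of queries in that direction grows by a factor $e$. By (3.10), the analyst can force the same expenditure by gradually reducing the dimension of the queries by a factor $e$. Either can happen about $\log k$ times.

Several questions are not settled here. For simultaneous accuracy with $r$ much larger than $\log k$, we prove only the lower bound (3.15). Our procedure controls the average loss and may answer an occasional query badly. For queries with values in $[0,1]$, the constant is determined only to lie between $1/(2\pi)$ and $1/4$, and we have not tried to minimize the exponent in the condition $n\ge k^{11}$. Finally, Lemma 1 is an existence statement, and we make no claim about the cost of solving (3.3).
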